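\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\om}{\omega}

\begin{document}
\title[The dichotomy for random orders]{A short proof of the dichotomy for random orders on Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Bratteli diagram have $M_n$ vertices at level $n$, each joined by one
edge to every vertex of the next level. Janssen, Quas and Yassawi proved that
a random order has one maximal path if $\sum 1/M_n$ diverges, and uncountably
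many if it converges. We derive both statements from one elementary estimate
on the reciprocal of the number of parents of a set of vertices. In the
convergent case the proof shows that the maximal paths form a Cantor set.
The dichotomy extends to all diagrams whose incidence matrices have positive,
uniformly bounded entries. We also shorten the proof that a random order
admits a continuous Vershik map only in the divergent case.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the $n$th generation of a population has $M_n$ members, and that
everyone is assigned a parent in the preceding generation, uniformly and
independently. Some number $K_n\ge1$ of the members of generation $n$ have
descendants in all later generations. How does $K_n$ behave? The answer is
easiest to see by taking reciprocals: for $k\ge2$,
\begin{equation}\label{eq:intro}
\frac1{2M_n}\le
\E\Big(\frac1{K_n}-\frac1{K_{n+1}}\ \Big|\ K_{n+1}=k\Big)\le\frac1{M_n}.
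\end{equation}
The bounds do not involve $k$, and the differences telescope. This is why the
series $\sum1/M_n$ governs the number of infinite lines of descent.

The same family tree arises when a \emph{Bratteli diagram}
(Definition~\ref{def:diagram}) is ordered at random. The infinite lines of
descent are then the \emph{maximal paths} of the order, which are the points
where Vershik's successor map \cite{vershik} is undefined. If there is one
maximal and one minimal path, the successor map extends to a homeomorphism.
Herman, Putnam and Skau \cite{hps} modelled every minimal homeomorphism of the
Cantor set in this way. Random orders were studied by Bezuglyi, Kwiatkowski and
Yassawi \cite{bky} for bounded $(M_n)$, and then by Janssen, Quas and Yassawi
\cite{jqy}, whose main theorem is the dichotomy stated in the abstract.

The proof in \cite{jqy} handles the two cases by different means. The divergent
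case is deduced from Donnelly's theorem \cite{donnelly} on the extinction of
alleles in the Wright--Fisher model, which is quoted without proof. (Foxall and
Labossi\`ere \cite{fl} have since studied uniqueness of the infinite line in
general neutral models, using the lookdown representation.) The convergent case
uses a variance bound for a martingale, a sparse sequence of levels, and a
recursive splitting of the population into $2^k$ classes whose densities are
controlled simultaneously.

In this note we prove the dichotomy (Theorem~\ref{thm:main}) without any of
these tools. The estimate \eqref{eq:intro} follows from choosing the parent of
one individual last (Proposition~\ref{prop:key}). Summing the lower bound
settles the divergent case. Summing the upper bound shows that in the
convergent case $K_n\ge2$ with high probability, and a zero--one argument then
shows that no maximal path is isolated. So the maximal paths form a Cantor set,
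which is more than \cite{jqy} asserts. This proof is in
Section~\ref{sec:WF} and can be read independently of
Section~\ref{sec:perfect}.

We also recover the other two results of \cite{jqy}. One says that a random
order with several maximal paths has no continuous Vershik map
(Theorem~\ref{thm:imperfect}). Here we keep the original strategy, but replace
a count of Eulerian trails by a transposition. The other concerns diagrams with
multiple edges, for which we obtain the full dichotomy under weaker hypotheses
(Theorem~\ref{thm:general}).

\section{Ordered Bratteli diagrams and their Vershik maps}

Our terminology is that of \cite{jqy}.

\subsection{Bratteli diagrams}

\begin{definition}\label{def:diagram}
A \emph{Bratteli diagram} $B$ consists of disjoint finite non-empty vertex sets
$V_0=\{v_0\},V_1,V_2,\dots$, disjoint finite edge sets $E_1,E_2,\dots$, and
surjective \emph{source} and \emph{range} maps $s\colon E_n\to V_{n-1}$ and
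$r\colon E_n\to V_n$. Put $M_n=|V_n|$. For $u\in V_{n+1}$ and $w\in V_n$, let
$f_{u,w}$ be the number of edges from $w$ to $u$; these numbers form the $n$th
\emph{incidence matrix}. If they are all positive, $B$ is \emph{completely
connected}.
\end{definition}

The \emph{path space} $X_B$ consists of the sequences
$(e_n)\in\prod_{n\ge1}E_n$ with $r(e_n)=s(e_{n+1})$ for all $n$. In the product
topology it is compact, metrizable and zero-dimensional.

\subsection{Random orders}

\begin{definition}
An \emph{order} $\om$ on $B$ assigns to each vertex $u\ne v_0$ a linear order
$\om_u$ of $r^{-1}(u)$. The last edge in $\om_u$ is called \emph{maximal} and
the first \emph{minimal}. A path is maximal (minimal) if all its edges are. The
maximal and minimal elements of $X_B$ form closed sets, written $X_{\max}(\om)$
and $X_{\min}(\om)$.
\end{definition}

Each vertex is reached from $v_0$ by exactly one finite maximal path and exactly
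one finite minimal path. When we count maximal or minimal paths, we mean
infinite ones.

Let $\PP$ be the (completed) probability measure under which the $\om_u$ are
independent and uniform. Let $\F_n$ be the $\sigma$-algebra generated by the
$\om_u$ with $u\in V_1\cup\dots\cup V_n$. We need the following weak form of
L\'evy's zero--one law.

\begin{lemma}\label{lem:levy}
Let $I$ be an event and let $c<1$. If $\PP(I\mid\F_n)\le c$ almost surely for
all large $n$, then $\PP(I)=0$.
\end{lemma}

\begin{proof}
We have $\PP(I\cap C)\le c\,\PP(C)$ for every $C$ in the generating algebra
$\bigcup_n\F_n$. Approximating $I$ in measure by such sets gives
$\PP(I)\le c\,\PP(I)$.
\end{proof}

\subsection{Vershik maps}\label{sec:vershik}

Let $x\in X_B$ be non-maximal, let $e$ be its first non-maximal edge, and let
$e'$ be the edge immediately after $e$ in $\om_{r(e)}$. The \emph{successor} of
$x$ is obtained by replacing $e$ with $e'$, and the edges before $e$ with the
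minimal path to $s(e')$.

\begin{definition}
A \emph{continuous Vershik map} is a homeomorphism of $X_B$ that extends the
successor map and carries $X_{\max}(\om)$ onto $X_{\min}(\om)$. The order $\om$
is \emph{perfect} if it has such a map, and \emph{imperfect} otherwise.
\end{definition}

The successor map is a homeomorphism from $X_B\setminus X_{\max}(\om)$ onto
$X_B\setminus X_{\min}(\om)$, since both it and its inverse act locally by
exchanging one fixed initial segment for another. If $X_{\max}(\om)$ and
$X_{\min}(\om)$ are single points, then $X_B$ is the one-point compactification
of each of these two spaces, so $\om$ is perfect (cf.\ \cite{hps}).

\section{The size of the set of perfect orders}\label{sec:perfect}

For unbounded $(M_n)$, the next result is \cite[Theorem 3.3]{jqy}. A version
for bounded $(M_n)$ appears in \cite{bky}.

\begin{theorem}\label{thm:imperfect}
Let $B$ be completely connected, with $M_m\ge3$ for infinitely many $m$. Then
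$\PP$-almost every order with more than one maximal path is imperfect.
\end{theorem}

As observed in \cite{jqy}, continuity imposes a matching rule on consecutive
edges at every sufficiently deep vertex. There are only countably many possible
rules, and each is tested infinitely often. It is therefore enough that each
test fails with probability bounded away from zero.

\begin{lemma}\label{lem:swap}
Let $F$ and $G$ be functions on a set of size $d\ge3$, with $G$ non-constant.
Call a linear order of the set \emph{compatible} if $F(e)=G(e')$ whenever $e'$
immediately follows $e$. Then at most $5/6$ of the linear orders are
compatible.
\end{lemma}

\begin{proof}
Choose $a,b$ with $G(a)\ne G(b)$. The orders that begin with neither $a$ nor
$b$ make up a proportion $1-2/d\ge1/3$ of all orders, and exchanging $a$ with
$b$ divides them into pairs. In such a pair, the element just before the
earlier of $a,b$ is followed by $a$ in one order and by $b$ in the other. So at
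least one order in each pair is incompatible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imperfect}]
For a vertex $w$ of level at least $n$, let $t_n(w)$ and $c_n(w)$ be the
level-$n$ vertices of the maximal and the minimal path to $w$, respectively.
Choose a vertex $u_m\in V_{m+1}$ for each $m$.

Fix $n\le N$ and a map $h\colon V_N\to V_n$. For $m\ge N$, let
$H_m\in\F_{m+1}$ be the event that $c_n$ is non-constant on $V_m$ and
\begin{equation}\label{eq:rule}
h(t_N(s(e)))=c_n(s(e'))
\quad\text{whenever $e'$ immediately follows $e$ in $\om_{u_m}$.}
\end{equation}
The restrictions of $t_N$ and $c_n$ to $V_m$ are $\F_m$-measurable, and $s$
maps $r^{-1}(u_m)$ onto $V_m$. So Lemma~\ref{lem:swap} gives
$\PP(H_m\mid\F_m)\le5/6$ whenever $M_m\ge3$, and $\bigcap_{m\ge N}H_m$ is null.
There are countably many triples $(n,N,h)$, so it suffices to show that every
perfect order with more than one maximal path lies in one of these null sets.

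Let $\varphi$ be the continuous Vershik map of such an order. Since $\varphi$ is
injective, there are two distinct minimal paths. They visit different vertices
at some level $n$, so $c_n$ is non-constant on $V_m$ for all $m\ge n$. By uniform
continuity, there is $N\ge n$ such that the first $N$ edges of $x$ determine the
level-$n$ vertex of $\varphi(x)$. Let $h(w)$ be this vertex when those edges form
the maximal path to $w\in V_N$.

Now let $m\ge N$, and let $e'$ immediately follow $e$ in $\om_{u_m}$. Take
$x\in X_B$ that follows the maximal path to $s(e)$ and then uses $e$. Then $x$
begins with the maximal path to $t_N(s(e))$, while $\varphi(x)$ begins with the
minimal path to $s(e')$. This gives \eqref{eq:rule}.
\end{proof}

\section{Diagrams whose random orders satisfy the dichotomy}

\subsection{Single edges and the Wright--Fisher model}\label{sec:WF}

Define the \emph{parent} $\pi(u)$ of a vertex $u\ne v_0$ to be the source of the
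maximal edge into $u$. Maximal paths correspond bijectively to sequences of
vertices $w_n\in V_n$ with $\pi(w_{n+1})=w_n$. In this subsection every
$f_{u,w}$ equals $1$, so the parents are independent and each is uniform on its
level. This is the Wright--Fisher model with population sizes $(M_n)$.

For $N\ge n$, let $S_{n,N}=\pi^{N-n}(V_N)$ be the set of level-$n$ ancestors of
$V_N$. These finite non-empty sets decrease with $N$, so they are eventually
equal to a non-empty set $S_n$. Put $K_n=|S_n|$. We have
\[
S_{n,N}=\pi(S_{n+1,N})\quad(N>n),\qquad\text{and hence}\qquad S_n=\pi(S_{n+1}).
\]
Thus $K_n\le K_{n+1}$, and $S_n$ is exactly the set of level-$n$ vertices that
lie on infinite maximal paths. The sets $S_{n,N}$ and $S_n$ depend only on the
orders at levels greater than $n$, so they are independent of $\F_n$.

The following theorem contains \cite[Theorem 4.2]{jqy}.

\begin{theorem}\label{thm:main}
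Let $B$ have $M_n\ge1$ vertices at level $n$, and let all entries of its
incidence matrices equal $1$.
\begin{enumerate}[(i)]
\item If $\sum_n1/M_n=\infty$, then $X_{\max}(\om)$ is almost surely a single
point.
\item If $\sum_n1/M_n<\infty$, then $X_{\max}(\om)$ is almost surely a Cantor
set, and in particular is uncountable.
\end{enumerate}
\end{theorem}

Both parts rest on one estimate.

\begin{proposition}\label{prop:key}
Let $A$ be a non-empty random subset of $V_{n+1}$ that is independent of
$\F_{n+1}$. Then
\[
\frac{\PP(|A|\ge2)}{2M_n}\le
\E\Big(\frac1{|\pi(A)|}-\frac1{|A|}\Big)\le\frac1{M_n}.
\]
\end{proposition}

\begin{proof}
The difference vanishes when $|A|=1$, so by conditioning we may take $A$ to be
a fixed set of size $k\ge2$. Let $R=|\pi(A)|$, and let $T$ be the number of
members of $A$ that have a \emph{sibling}, that is, another member of $A$ with
the same parent. A family of $j\ge2$ siblings contributes $j-1$ to $k-R$ and $j$
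to $T$, and an only child contributes to neither. So $T/2\le k-R\le T$, that is,
\begin{equation}\label{eq:sandwich}
\frac{T}{2kR}\le\frac1R-\frac1k\le\frac{T}{kR}.
\end{equation}
Fix $u\in A$ and condition on the parents of the other members of $A$. Suppose
that $R'$ distinct parents occur among them. Then $u$ has a sibling with
probability $R'/M_n$, and in that case $R=R'$. Hence
\[
\E\Big(\frac{\mathbf 1\{u\text{ has a sibling}\}}{R}\Big)
=\E\Big(\frac{R'}{M_n}\cdot\frac1{R'}\Big)=\frac1{M_n}.
\]
Averaging over $u$ gives $\E\big(T/(kR)\big)=1/M_n$. Now take expectations in
\eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Fix $m$. Apply the lower bound to $A=S_{n+1}$ and sum over $m\le n<N$. Since
$K_{n+1}\ge K_m$, we get
\[
1\ge\E\Big(\frac1{K_m}-\frac1{K_N}\Big)\ge
\PP(K_m\ge2)\sum_{n=m}^{N-1}\frac1{2M_n}.
\]
The sum is unbounded in $N$, so $K_m=1$ almost surely. As this holds for every
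$m$, there is almost surely exactly one maximal path.

(ii) Apply the upper bound to $A=S_{n+1,N}$ and sum over $m\le n<N$. Since
$S_{N,N}=V_N$, we get $\E(1/|S_{m,N}|)\le\sum_{n=m}^N1/M_n$. Letting
$N\to\infty$ gives
\begin{equation}\label{eq:tail}
\PP(K_m=1)\le\E\frac1{K_m}\le\sum_{n\ge m}\frac1{M_n},
\end{equation}
which tends to $0$ as $m\to\infty$.

Fix a vertex $v$, and let $I_v$ be the event that exactly one infinite maximal
path passes through $v$. For $n$ at least the level of $v$, let $D_n$ be the set
of descendants of $v$ in $V_n$, and let $Z_n$ count the members of $S_{n+1}$
whose parent is in $D_n$. Then $I_v=\bigcap_n\{Z_n=1\}$.

The set $D_n$ is $\F_n$-measurable. Moreover $\F_n$, the parents of the vertices
of $V_{n+1}$, and the set $S_{n+1}$ are mutually independent. So, given $\F_n$
and $S_{n+1}$, the variable $Z_n$ is binomial with parameters $k=K_{n+1}$ and
$y=|D_n|/M_n$. If $k\ge2$, it equals $1$ with probability
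\begin{equation}\label{eq:binomial}
ky(1-y)^{k-1}\le\Big(1+\frac1{k-1}\Big)^{-(k-1)}\le\frac12,
\end{equation}
because the left side is largest at $y=1/k$. Therefore
\[
\PP(I_v\mid\F_n)\le\tfrac12+\PP(K_{n+1}=1),
\]
and $\PP(I_v)=0$ by \eqref{eq:tail} and Lemma~\ref{lem:levy}.

An isolated point of $X_{\max}(\om)$ is the only infinite maximal path through
some vertex, and there are countably many vertices. So almost surely the
non-empty closed set $X_{\max}(\om)\subset X_B$ has no isolated points, and is
therefore a Cantor set.
\end{proof}

\begin{corollary}\label{cor:perfect}
For $B$ as in Theorem~\ref{thm:main}, almost every order is perfect if
$\sum1/M_n=\infty$, and almost every order is imperfect if $\sum1/M_n<\infty$.
\end{corollary}

\begin{proof}
Reversing every $\om_u$ preserves $\PP$ and exchanges maximal with minimal
paths. So in the first case there is almost surely one path of each kind, and
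the order is perfect by Section~\ref{sec:vershik}. In the second case
$M_n\to\infty$, and Theorem~\ref{thm:imperfect} applies.
\end{proof}

Some of the ideas above are classical. Tracing ancestors backwards in time is
the viewpoint of Kingman \cite{kingman} and Donnelly \cite{donnelly}. The
reciprocal is suggested by Kingman's coalescent, where $k$ lines merge into one
in mean time $2(1-1/k)$. For a Wright--Fisher population of constant size $M$,
Kingman bounded the mean time to a common ancestor by $2M-2$; see the account in
\cite{mp}, and see \cite{mohle} for related bounds. The lower bound in
Proposition~\ref{prop:key} is a one-generation form of that estimate, and we do
not claim the inequality itself as new. L\'evy's law is likewise a familiar way
to prove that a population must die out or explode, as in \cite{jagers}. What we
have not seen elsewhere is the sibling computation, which gives both bounds at
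once, and the exclusion of isolated paths by means of the independence of
$S_{n+1}$ from $\F_{n+1}$.

\subsection{Diagrams with multiple edges}

The proof of Theorem~\ref{thm:main} does not need different vertices to choose
their parents with the same distribution.

\begin{definition}
A completely connected diagram is \emph{balanced} if there is a constant
$\rho\ge1$ such that $f_{u,w}\le\rho f_{u,w'}$ for all $n$, all $u\in V_{n+1}$
and all $w,w'\in V_n$.
\end{definition}

In \cite[Theorem 4.10]{jqy}, a random order is shown to have infinitely many
maximal paths when the diagram is \emph{impartial}, \emph{superquadratic} and
\emph{exponentially bounded}. The first condition requires, among other things,
that the $f_{u,w}$ be positive and uniformly bounded, so it makes the diagram
balanced. The second says that $M_n\ge n^{2+\delta}$ for some $\delta>0$ and all
large $n$, so it makes $\sum1/M_n$ converge. That result is therefore contained
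in the following one.

\begin{theorem}\label{thm:general}
The conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:perfect} hold
for every balanced Bratteli diagram.
\end{theorem}

\begin{proof}
The parents are still independent, and $\PP(\pi(u)=w)$ is proportional to
$f_{u,w}$. For $w\in V_n$ it therefore lies between $1/(\rho M_n)$ and
$\rho/M_n$. Uniformity of the parents was used in two places.

In Proposition~\ref{prop:key}, the conditional probability that $u$ has a sibling
now lies between $R'/(\rho M_n)$ and $\rho R'/M_n$. So the proposition holds with
its lower bound divided by $\rho$ and its upper bound multiplied by $\rho$. Part
(i) follows as before, and so does $\PP(K_m=1)\to0$ in part (ii).

It remains to replace \eqref{eq:binomial}. Condition on $\F_n$ and $S_{n+1}$,
suppose that $k=K_{n+1}\ge2$, and let $q_j$ be the conditional probability that
$Z_n=j$. If $D_n$ is empty or equal to $V_n$, then $q_1=0$. Otherwise put
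$\theta=|D_n|/|V_n\setminus D_n|$. For $u\in S_{n+1}$, the odds that
$\pi(u)\in D_n$ are
\[
o_u=\frac{\sum_{w\in D_n}f_{u,w}}{\sum_{w\in V_n\setminus D_n}f_{u,w}}
\in[\theta/\rho,\ \theta\rho].
\]
By independence, and since $\binom k2\ge k^2/4$,
\[
q_1=q_0\sum_uo_u\le q_0k\theta\rho,\qquad
q_2=q_0\sum_{\{u,u'\}}o_uo_{u'}\ge\frac{q_0k^2\theta^2}{4\rho^2},
\]
where the sums run over the elements and the two-element subsets of $S_{n+1}$.
Hence
\[
q_1\le2\rho^2\sqrt{q_0q_2}\le\rho^2(q_0+q_2)\le\rho^2(1-q_1),
\]
so $q_1\le\rho^2/(1+\rho^2)<1$. With this constant in place of $1/2$, the rest
of the proof of Theorem~\ref{thm:main} is unchanged, as is the proof of
Corollary~\ref{cor:perfect}.
\end{proof}

{\footnotesize
\begin{thebibliography}{BKY14}

\bibitem[BKY14]{bky}
S.~Bezuglyi, J.~Kwiatkowski, and R.~Yassawi.
\newblock Perfect orderings on finite rank {B}ratteli diagrams.
\newblock {\em Canad. J. Math.}, 66(1):57--101, 2014.

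\bibitem[Don86]{donnelly}
P.~Donnelly.
\newblock A genealogical approach to variable-population-size models in
population genetics.
\newblock {\em J. Appl. Probab.}, 23(2):283--296, 1986.

\bibitem[FL21]{fl}
E.~Foxall and J.~Labossi\`ere.
\newblock Takeover, fixation and identifiability in finite neutral genealogy
models.
\newblock arXiv:2104.00193, 2021.

\bibitem[HPS92]{hps}
R.~H. Herman, I.~F. Putnam, and C.~F. Skau.
\newblock Ordered {B}ratteli diagrams, dimension groups and topological
dynamics.
\newblock {\em Internat. J. Math.}, 3(6):827--864, 1992.

\bibitem[Jag92]{jagers}
P.~Jagers.
\newblock Stabilities and instabilities in population dynamics.
\newblock {\em J. Appl. Probab.}, 29:770--780, 1992.

\bibitem[JQY14]{jqy}
J.~Janssen, A.~Quas, and R.~Yassawi.
\newblock Bratteli diagrams where random orders are imperfect.
\newblock arXiv:1407.3496, 2014.

\bibitem[Kin82]{kingman}
J.~F.~C. Kingman.
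\newblock On the genealogy of large populations.
\newblock {\em J. Appl. Probab.}, 19A:27--43, 1982.

\bibitem[MP08]{mp}
J.~K. McSweeney and B.~G. Pittel.
\newblock Expected coalescence time for a nonuniform allocation process.
\newblock arXiv:0809.4233, 2008.

\bibitem[M\"oh04]{mohle}
M.~M\"ohle.
\newblock The time back to the most recent common ancestor in exchangeable
population models.
\newblock {\em Adv. in Appl. Probab.}, 36:78--97, 2004.

\bibitem[Ver81]{vershik}
A.~M. Vershik.
\newblock Uniform algebraic approximation of shift and multiplication
operators.
\newblock {\em Dokl. Akad. Nauk SSSR}, 259(3):526--529, 1981.

\end{thebibliography}
}

\end{document}
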